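\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}

\title{Hofer rigidity of coisotropic submanifolds without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{U14}, Usher conjectured that the Hofer norm induces a nondegenerate metric on the Hamiltonian orbit of any compact coisotropic submanifold of a geometrically bounded symplectic manifold. We prove this, together with positivity of the displacement energy, whenever the characteristic leaves are negatively curved or are the orbits of a locally free $\R^k$-action. Nothing is assumed about the holonomy of the foliation or the periods of the symplectic form. The result covers all stable coisotropic submanifolds, all compact regular level sets of Poisson-commuting functions, and smooth ample divisors in holomorphic symplectic manifolds. We also treat moment map levels for arbitrary connected Lie groups, and singular level sets of commuting functions. The proofs rest on an Ekeland-type principle for noncompact families of Hamiltonians.
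\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed subset of a symplectic manifold $(M,\omega)$, and let $\mathcal L(N)$ be its orbit under the group $Ham(M,\omega)$ of compactly supported Hamiltonian diffeomorphisms. The Hofer norm $\|\cdot\|$ assigns a cost to passing from one member of this orbit to another:
\[ \delta(N_0,N_1)=\inf\{\|\phi\|\mid \phi\in Ham(M,\omega),\ \phi(N_0)=N_1\}. \]
Following Usher \cite{U14}, we call $N$ \textbf{CH-rigid} if this Chekanov--Hofer pseudometric is a metric, and \textbf{weightless} if it is zero. A companion quantity is the displacement energy $e(N,M)=\inf\{\|\phi\|\mid\phi(N)\cap N=\varnothing\}$.

Chekanov \cite{Ch98},\cite{Ch00} proved that compact Lagrangian submanifolds of geometrically bounded manifolds are CH-rigid and have positive displacement energy. Usher showed that connected hypersurfaces are CH-rigid, and that every CH-rigid submanifold is coisotropic. His Conjecture 1.2 in \cite{U14} proposes the converse for compact submanifolds of geometrically bounded manifolds.

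In intermediate codimension, the cases established in \cite{U14} are of two kinds. In the first, a dense set of points of $N$ lie on compact Lagrangian submanifolds contained in $N$. This happens when the characteristic foliation is a fibration, and for regular zero levels of moment maps of compact groups. In the second, $N$ is stable in the sense of \cite{Gi}, all leaves outside a set of zero displacement energy are dense, and the periods of $\omega$ are restricted. These results do not cover even a general product of two hypersurfaces. The lower bounds for $e(N,M)$ in \cite{Bo},\cite{Gi},\cite{Ke},\cite{U11},\cite{Zi} likewise assume stability or a fibration. For general coisotropic submanifolds, \cite{U22} proves rigidity with respect to Hamiltonians supported in a small open set.

Our main result requires no stability, and no assumption on whether the leaves are closed or dense.

\begin{theorem}\label{main}
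Let $N$ be a compact coisotropic submanifold of codimension $k$ in a geometrically bounded symplectic manifold $(M,\omega)$. Assume one of the following:
\begin{itemize}
\item[(i)] The characteristic leaves are the orbits of a smooth, locally free action of $\R^k$ on $N$.
\item[(ii)] There is a smooth metric on the bundle $TN^\omega$ for which every leaf has negative sectional curvature.
\item[(iii)] $N=\mu^{-1}(0)$, where $0$ is a regular value of an equivariant moment map $\mu$ for an action on $M$ of a connected Lie group, not necessarily compact.
\end{itemize}
Then $N$ is CH-rigid and $e(N,M)>0$. The same holds for any finite product of such submanifolds and compact Lagrangian submanifolds of geometrically bounded manifolds.
\end{theorem}

\begin{proof}
The three cases are Corollary \ref{abelian}, Theorem \ref{negative} and Theorem \ref{moment}, each combined with Corollary \ref{criterion}. For products, use Lemma \ref{product} as well.
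\end{proof}

Hypotheses (i) and (ii) concern only the foliated manifold $N$. In particular, the action in (i) is not required to extend to a Hamiltonian action near $N$.

Recall that $N$ is \emph{stable} if it carries $1$-forms $\alpha_1,\ldots,\alpha_k$ which restrict to a coframe of $TN^\omega$ and satisfy $TN^\omega\subset\ker d\alpha_i$. The dual frame of $TN^\omega$ then consists of commuting vector fields, so (i) applies:

\begin{cor}
Every compact stable coisotropic submanifold of a geometrically bounded symplectic manifold is CH-rigid. In particular this holds for those of contact type.
\end{cor}

Case (i) comes from a statement which also allows singularities. It is phrased in terms of Usher's rigid locus $R_N$, a closed subset of $N$ which equals $N$ exactly when $N$ is CH-rigid (see Section \ref{crit}).

\begin{theorem}\label{sing}
Let $O$ be an open subset of a geometrically bounded symplectic manifold $(M,\omega)$. Let $f\co O\to\R^k$ be a smooth map such that $N=f^{-1}(0)$ is compact and $\{f_i,f_j\}=O(|f|^2)$ near $N$. Then every point of $N$ at which $df$ has rank $k$ belongs to $R_N$. If there is such a point, then $e(N,M)>0$.
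\end{theorem}

\begin{proof}
Combine Theorem \ref{commuting} with Proposition \ref{anchor} and Corollary \ref{criterion}.
\end{proof}

Thus a compact level set of Poisson-commuting functions has positive displacement energy as soon as it contains one regular point, however degenerate the rest of it may be.

Hypothesis (ii) persists under $C^\infty$-small coisotropic deformations of $N$. In codimension two it can be read off from the conformal types of the leaves, which do not depend on the choice of a metric on $TN^\omega$.

\begin{cor}
Let $N$ be a compact coisotropic submanifold of codimension two in a geometrically bounded symplectic manifold. If every leaf is conformally covered by the disc, then $N$ is CH-rigid. If no leaf is conformally covered by $\C$, then $e(N,M)>0$.
\end{cor}

\begin{proof}
When all leaves are covered by the disc, Candel's theorem \cite{Ca} says that their Poincar\'e metrics vary continuously on $N$, together with all leafwise derivatives. Mollifying in foliation charts gives a smooth metric as in (ii). If some leaf is covered by $S^2$, Reeb stability provides a nonempty open subset of $N$ which is fibered by compact leaves. This subset contains a compact Lagrangian submanifold by \cite[Lemma 5.2]{U14}, so \cite{Ch98} applies.
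\end{proof}

\begin{cor}
Let $(M,\sigma)$ be a compact holomorphic symplectic manifold, and let $N$ be a smooth complex hypersurface with ample normal bundle. Then $N$ is CH-rigid in $(M,\operatorname{Re}\sigma)$.
\end{cor}

\begin{proof}
The leaves are complex curves, and $\sigma$ identifies their tangent bundle holomorphically with the conormal bundle of $N$. That bundle has a Hermitian metric of negative curvature, so (ii) holds.
\end{proof}

These divisors are never stable, because their characteristic bundles are nontrivial. With respect to a K\"ahler form the same divisors are weightless, by \cite[Theorem 1.6]{U14}.

\begin{remark}
Theorem \ref{main} falls short of Usher's conjecture, and we make no claim about arbitrary coisotropic submanifolds. Our method does not reach general nonpositively curved leaves either; see Remark \ref{flat}.
\end{remark}

\subsection{Outline of the paper}

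It is natural to impose the equations of $N$ by Lagrange multipliers, as in Rabinowitz Floer theory \cite{CF},\cite{AF}, which Kang \cite{Ka} extended to several commuting constraints. In that theory a contact-type condition keeps the multipliers bounded. Without it they can escape to infinity, and the leafwise intersections that the theory would detect need not exist \cite{GG}.

We allow the multipliers to escape. If they travel a distance $T$ using energy $\ep$, then somewhere on the way the constraints hold up to an error $\ep/T$. By making them travel slowly, we obtain this estimate at an \emph{exact} solution of Hamilton's equations. This is Theorem \ref{ekeland}, proved in Section \ref{chords}. Its form is that of Ekeland's principle \cite{Ek}, and its proof adapts the stretching argument of \cite{Oh},\cite{AF} and \cite[Theorem 4.9]{U14}. We use no other Floer theory.

Section \ref{crit} turns this into a criterion for rigidity whose hypotheses concern only ordinary differential equations. The guiding idea, that integrating over a noncompact family of flows produces something supported on the zero set of their generators, comes from the sheaf-theoretic projectors of Tamarkin \cite{Ta} and Chiu \cite{Chi}.

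Section \ref{groups} verifies the criterion in cases (iii) and (i), and Section \ref{curved} in case (ii). In cases (i) and (ii) the dynamics is understood only near $N$. We therefore add one more multiplier, whose purpose is to confine trajectories to a suitable neighborhood.

\subsection{Notation and Conventions}
\begin{itemize}
\item Hamiltonian vector fields are defined by $\omega(\cdot,X_H)=dH$, and $\{H,K\}=dK(X_H)$. Thus $X_{\{H,K\}}=[X_H,X_K]$.
\item We write $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$, and $\|\phi\|$ is the infimum of $\|H\|$ over compactly supported $H$ with time-one map $\phi$.
\item ``Geometrically bounded'' is meant as in \cite[Chapter X]{AL}. Such a manifold has a tame almost complex structure for which Gromov compactness holds. The class includes compact manifolds and $\R^2$, and is closed under products. From now on all ambient manifolds are geometrically bounded.
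\item We fix a smooth $\chi\co[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$, $\chi=1$ on $[2,\infty)$, and $0\le\chi'\le2$.
\end{itemize}

\section{Almost critical chords}\label{chords}

By a \emph{family} on $M$ we mean a smooth function $F\co\R^d\times[0,1]\times M\to\R$, written $F_{\xi,t}(z)$, such that $F_{0,t}=0$ and the Hamiltonian flow $\Phi_\xi^t$ of each $F_\xi$ exists for $0\le t\le1$. Put $\Phi_\xi=\Phi^1_\xi$ and
\begin{equation}\label{hdef}
h(\xi,z)=\int_0^1(\partial_\xi F)_{\xi,t}\big(\Phi_\xi^t(z)\big)\,dt\in T_\xi^*\R^d.
\end{equation}
Differentiating the flow with respect to the parameter gives
\begin{equation}\label{variation}
(\partial_{\xi_i}\Phi_\xi)\circ\Phi_\xi^{-1}=X_{h_i(\xi,\Phi_\xi^{-1}(\cdot))}.
\end{equation}

Let $C,C'$ be compact Lagrangian submanifolds which meet transversely, and let $x\in C\cap C'$. For small $\xi$ there is a unique $z(\xi)\in C$ near $x$ with $\Phi_\xi(z(\xi))\in C'$. Let $\gamma_\xi(t)=\Phi_\xi^t(z(\xi))$, cap this chord by $u_\xi(s,t)=\gamma_{s\xi}(t)$, and consider its action
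\[ S(\xi)=\int_0^1F_{\xi,t}(\gamma_\xi(t))\,dt-\int_{[0,1]^2}u_\xi^*\omega. \]
Chords are critical points of the action functional, so $dS_\xi=h(\xi,z(\xi))$. Also $S(0)=0$.

\begin{dfn}
The family $F$ has a \emph{well} at $x$ for $(C,C')$ if $0$ is a strict local minimum of $S$. Given a Riemannian metric $g$ on $\R^d$ and $\ep>0$, a pair $(\xi,z)\in\R^d\times C$ is \emph{$(g,\ep)$-critical} if
\[ \operatorname{dist}_g(0,\xi)\le1\quad\mbox{and}\quad|h(\xi,z)|_g\le\ep. \]
\end{dfn}

The point of the next theorem is that $\hbar$ does not depend on $g$.

\begin{theorem}\label{ekeland}
Suppose that $F$ has a well at $x$ for $(C,C')$. Then there is $\hbar>0$ with the following property. If $g$ is any complete Riemannian metric on $\R^d$, and $\phi\in Ham(M,\omega)$ has $\|\phi\|<\ep\le\hbar$, then some $(g,\ep)$-critical pair $(\xi,z)$ satisfies $\phi(\Phi_\xi(z))\in C'$.
\end{theorem}

\begin{proof}
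The statement involves $F$ only near trajectories starting on $C$. After multiplying by a cutoff function of $(\xi,z)$, we may assume that the support of $F$ is proper over $\R^d$. After reparametrizing time, we may assume that $F_{\xi,t}=0$ for $t\ge1/2$.

Fix a tame almost complex structure $J$ which is compatible with $\omega$ near $C\cap C'$ and, outside a compact set, is the one given by geometric boundedness. Use the norm $|v|^2=\omega(v,Jv)$. Let $W\subset\R^d$ be a closed ball about $0$, so small that $S>0$ on $W\setminus\{0\}$ and $\Phi_\xi(C)$ is transverse to $C'$ for all $\xi\in W$. Choose $\hbar>0$ smaller than each of the following:
\begin{itemize}
\item the minimum of $S$ on $\partial W$;
\item the energy of any nonconstant $J$-holomorphic sphere, or disc with boundary on $C$ or $C'$;
\item the energy of any nonstationary Floer strip for $(C,C',F_\xi,J)$ with $\xi\in W$.
\end{itemize}
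Gromov--Floer compactness makes this possible. For the last item, note that strips with energy tending to zero would subconverge uniformly to a chord. That chord is nondegenerate, so the strips would eventually have equal ends and zero energy.

Now fix $g$, $\ep$ and $\phi$. Generate $\phi$ by a compactly supported $H$ with $\|H\|<\ep$ and $H_t=0$ for $t\le1/2$. Assume that the conclusion fails.

Let $\mathcal B$ be the closed unit $g$-ball about $0$, which is compact. For a path $\gamma$ from $C$ to $C'$ put
\[ \bar h(\xi,\gamma)=\int_0^1(\partial_\xi F)_{\xi,t}(\gamma(t))\,dt. \]
There is $\theta>0$ such that, for all $\xi\in\mathcal B$ and all such $\gamma$,
\begin{equation}\label{gap}
\|\dot\gamma-X_{F_{\xi,t}+H_t}(\gamma)\|_{L^2}\le\theta\quad\Longrightarrow\quad|\bar h(\xi,\gamma)|_g>\ep.
\end{equation}
Otherwise the Arzel\`a--Ascoli theorem would give $\xi\in\mathcal B$ and an exact chord $\gamma$ of $F_\xi+H$ with $|\bar h(\xi,\gamma)|_g\le\ep$, and $(\xi,\gamma(0))$ would be a pair of the required kind. Let $A$ be an upper bound for $|\bar h|_g$ over $\mathcal B$, and choose $\kappa>0$ with
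\begin{equation}\label{kappa}
\kappa A\ep\le\theta^2,\qquad\frac{\|H\|}{\ep}+2\kappa A<1.
\end{equation}

For $R\ge0$ let $\beta_R(s)=b(R+s)b(R-s)$, where $b$ is smooth and nondecreasing, $b=0$ on $(-\infty,0]$, and $b=1$ on $[1,\infty)$. Then $\beta_R(s)=0$ for $|s|\ge R$ and $\beta_R(s)=1$ for $|s|\le R-1$. The positive and negative parts of $\beta_R'$ have the same integral, which is at most $1$.

Let $\mathcal M$ be the set of triples $(R,u,\xi)$ in which $R\geq 0$, and the maps $u\co\R\times[0,1]\to M$ and $\xi\co\R\to\operatorname{int}\mathcal B$ solve
\begin{equation}\label{floer}
\begin{aligned}
\partial_su+J\big(\partial_tu-X_{F_{\xi(s),t}+\beta_R(s)H_t}(u)\big)&=0,\\
\dot\xi(s)+\kappa\beta_R(s)\,\bar h\big(\xi(s),u(s,\cdot)\big)^\sharp&=0,
\end{aligned}
\end{equation}
subject to the following conditions. (Here $\sharp$ denotes duality with respect to $g$.)
\begin{itemize}
\item $u(s,0)\in C$ and $u(s,1)\in C'$.
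\item $\xi(s)=0$ for $s\le-R$, and the constant value $\xi_+$ of $\xi$ on $[R,\infty)$ lies in $\operatorname{int}W$.
\item $u$ has finite energy, tends to $x$ as $s\to-\infty$ and to $\gamma_{\xi_+}$ as $s\to+\infty$, and is homotopic to $u_{\xi_+}$.
\end{itemize}
The first equation gives $|\partial_su|^2=\omega(\partial_su,\partial_tu)-d(F_{\xi(s),t}+\beta_RH_t)(\partial_su)$. Integrating, and using the second equation, we find
\begin{equation}\label{energy}
\int_\R\mathcal E(s)\,ds+S(\xi_+)=\iint\beta_R'(s)H_t(u)\,ds\,dt\le\|H\|,
\end{equation}
where $\mathcal E=\|\partial_su\|_{L^2([0,1])}^2+\kappa\beta_R|\bar h|_g^2$.

We claim that $\mathcal M$ is compact. First, $S(\xi_+)\le\|H\|<\hbar$, which keeps $\xi_+$ away from $\partial W$. Next let $|s|\le R-1$, so that $|\dot\xi|_g=\kappa|\bar h|_g\le\kappa A$. By (\ref{gap}), either $\|\partial_su\|_{L^2}>\theta$ or $|\bar h|_g>\ep$. In both cases, using (\ref{kappa}),
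\[ \mathcal E(s)\ge\ep|\dot\xi(s)|_g\quad\mbox{and}\quad\mathcal E(s)\ge\min\{\theta^2,\kappa\ep^2\}. \]
Since $S(\xi_+)\ge0$, the second inequality and (\ref{energy}) bound $R$, say by $R_0-1$. The first shows that $\xi$ has length at most $\|H\|/\ep+2\kappa A<1$, which keeps $\xi$ away from $\partial\mathcal B$.

The paths $\xi$ are uniformly Lipschitz, and the maps $u$ have energy less than $\hbar$. Geometric boundedness confines their images to a compact set. The choice of $\hbar$ excludes bubbling. It also excludes breaking, since on its two ends $u$ solves the Floer equations of $F_0$ and of $F_{\xi_+}$. Elliptic bootstrapping now proves the claim.

The set $\mathcal M$ is the zero set of a smooth Fredholm section. To set this up, fix $p>2$ and take $R\in[0,R_0)$. Take $\xi$ of class $W^{1,p}$ on $[-R_0,R_0]$, with $\xi(-R_0)=0$ and extended by constants, and take $u$ of class $W^{1,p}$ with the above boundary conditions and limits. For fixed $R$, the linearization of (\ref{floer}) is a compact perturbation of the direct sum of two operators. One is a Floer operator, of index zero because $u$ is homotopic to $u_{\xi_+}$. The other is $d/ds$ with zero initial condition, which is invertible. With $R$ included, the index is one.

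When $R=0$ we have $\xi\equiv0$, and (\ref{energy}) forces $u\equiv x$. This solution is regular because $C$ and $C'$ are transverse. As $\mathcal M$ is compact, a small finite-dimensional perturbation of the section, supported away from $R=0$, makes it transverse while keeping its zero set compact, as in \cite{AF}. The result is a compact $1$-manifold with exactly one boundary point, which is impossible.
\end{proof}

For $d=0$ this is \cite[Theorem 4.9]{U14}. The wells that we need all come from the following lemma.

\begin{lemma}\label{well}
Let $F$ be a family with $h(\xi,x)=0$ for all small $\xi$. Suppose that the vectors $v_i=\partial_{\xi_i}\Phi_\xi(x)|_{\xi=0}$ form a basis of an isotropic subspace $I\subset T_xM$. Let $C$ be a compact Lagrangian submanifold through $x$ with $T_xC\cap I=0$. Then every neighborhood of $x$ contains a Lagrangian torus $C'$ such that $F$ has a well at $x$ for $(C,C')$.
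\end{lemma}

\begin{proof}
Extend $I$ to a Lagrangian complement of $T_xC$. There are then Darboux coordinates $(a,b)$ centered at $x$, with $\omega=\sum da_i\wedge db_i$, in which $C=\{a=0\}$ and $I\subset\{a=b\}$. Let $C'$ be a product of small circles tangent to the $a_i$-axes at the origin. It meets $C$ transversely.

We have $dS_0=h(0,x)=0$. Given $\xi\ne0$, write $v=\sum\xi_iv_i=(c,c)$, and let $z'$ be the derivative of $z(\cdot)$ at $0$ in the direction $\xi$. Since $z'\in T_xC$ and $z'+v\in T_xC'$, we have $z'=(0,-c)$. Differentiate $dS_\xi=h(\xi,z(\xi))$ at $0$, and use (\ref{variation}) and $h(\cdot,x)=0$. This gives $\operatorname{Hess}S(\xi,\xi)=\omega(z',v)=|c|^2>0$.
\end{proof}

\begin{remark}\label{penalty}
Here is the additional multiplier mentioned in the outline. Suppose that $F$ has a well at $x$, and let $P_{\xi,t}\ge0$ be smooth functions which vanish near $x$ for small $\xi$. Consider a family with parameters $(\xi,\zeta)\in\R^d\times\R$ of the form
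\[ F_{\xi,t}+\zeta P_{\xi,t}+\tfrac12\zeta^2. \]
It also has a well at $x$, since its action function is $S(\xi)+\zeta^2/2$. Write $h=(h_\xi,h_\zeta)$ for its covector (\ref{hdef}), so that $h_\zeta=\zeta+\int_0^1P_{\xi,t}\,dt$, the integral being taken along the trajectory.

For a complete metric $g_0$ on $\R^d$ and $T>0$, put $g_T=T^{-2}g_0+\ep^{-1}d\zeta^2$. Every $(g_T,\ep)$-critical pair then satisfies
\begin{equation}\label{small}
|\zeta|\le\sqrt\ep,\qquad\int_0^1P_{\xi,t}\,dt\le2\sqrt\ep,\qquad|h_\xi|_{g_0}\le\frac{\ep}{T}.
\end{equation}
So the new term perturbs the flow only slightly, and yet it keeps trajectories from lingering where $P$ is large.
\end{remark}

\section{A criterion for rigidity}\label{crit}

For a proper closed subset $N\subset M$, let $\bar\Sigma_N$ be the Hofer closure of the stabilizer $\Sigma_N$ of $N$ in $Ham(M,\omega)$. The \emph{rigid locus} is $R_N=\bigcap_{\psi\in\bar\Sigma_N}\psi^{-1}(N)$. We use three results of Usher, from \cite[Lemma 4.2 and Theorem 4.16]{U14}.
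\begin{itemize}
\item[(R1)] $R_N$ is closed, and $N$ is CH-rigid if and only if $R_N=N$.
\item[(R2)] If $N$ is weightless and contains no component of $M$, then $R_N=\varnothing$.
\item[(R3)] If $N$ is compact and $e(R_N,M)=0$, then $S^1\times N\subset\R^2\times M$ is weightless.
\end{itemize}

In Section \ref{curved} we will need extra variables to record the direction of a geodesic. So for $m\ge0$ let $\T^{2m}=\R^{2m}/(10\mathbb Z)^{2m}$, with coordinates $(a,b)$ and the standard symplectic form. The Lagrangian tori $D=\{a=0\}$ and $D'=\{b=0\}$ meet only at $0$.

\begin{dfn}\label{anchored}
A point $x\in N$ is \emph{anchored} if for every neighborhood $B$ of $x$ in $M$ there exist
\begin{itemize}
\item compact Lagrangian submanifolds $C,C'\subset M$ with $C'\subset B$,
\item a family $F$ on some $M\times\T^{2m}$ with a well at $(x,0)$ for $(C\times D,C'\times D')$, and
\item a number $\ep>0$,
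\end{itemize}
with the following property. For every compact $Y\subset M\setminus N$ there is a complete metric $g$ such that no $(g,\ep)$-critical pair $(\xi,z)$ has $\Phi_\xi(z)\in Y\times D'$.
\end{dfn}

\begin{prop}\label{anchor}
Every anchored point of $N$ belongs to $R_N$.
\end{prop}

\begin{proof}
Suppose that $x$ is anchored, and that $\psi(x)\notin N$ for some $\psi\in\bar\Sigma_N$. Take the data of Definition \ref{anchored} for $B=M\setminus\psi^{-1}(N)$. We may decrease $\ep$ so that it is at most the constant $\hbar$ of Theorem \ref{ekeland}. Choose $\sigma\in\Sigma_N$ such that $\phi=\psi^{-1}\sigma$ has $\|\phi\|<\ep$.

Then $\phi(N)=\psi^{-1}(N)$ misses $C'$, so $Y=\phi^{-1}(C')$ is a compact subset of $M\setminus N$. Let $g$ be the metric associated to $Y$. Theorem \ref{ekeland}, applied to $\phi\times\mathrm{id}$, gives a $(g,\ep)$-critical pair with $\Phi_\xi(z)\in Y\times D'$. This is a contradiction.
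\end{proof}

\begin{lemma}\label{product}
Every point of a compact Lagrangian submanifold is anchored. If $x_i\in N_i\subset M_i$ is anchored for $i=1,2$, then so is $(x_1,x_2)\in N_1\times N_2$.
\end{lemma}

\begin{proof}
For a Lagrangian $L$, take $d=m=0$, $C=L$, and $C'$ as in Lemma \ref{well}.

For a product, take the products of the Lagrangian submanifolds, the sum of the two families with independent parameters, and the smaller value of $\ep$. The action functions add, so there is a well. A compact set missing $N_1\times N_2$ lies in $(Y_1\times M_2)\cup(M_1\times Y_2)$ for some compact sets $Y_i\subset M_i\setminus N_i$. The product of the corresponding metrics has the required property, because both components of a critical pair for it are critical.
\end{proof}

\begin{cor}\label{criterion}
If anchored points are dense in $N$, then $N$ is CH-rigid. If $N$ is compact and has an anchored point, then $e(N,M)>0$.
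\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{anchor} and (R1). For the second, $S^1\times N$ has an anchored point by Lemma \ref{product}, so it is not weightless by Proposition \ref{anchor} and (R2). Hence $e(N,M)\ge e(R_N,M)>0$ by (R3).
\end{proof}

\section{Moment maps and commuting constraints}\label{groups}

In this section $m=0$. We begin with the case in which the family comes from a group action on all of $M$, so that no confinement is needed.

\begin{theorem}\label{moment}
Let a connected Lie group $G$ act on $M$ with equivariant moment map $\mu\co M\to\mathfrak g^*$, and suppose that $0$ is a regular value. Then anchored points are dense in $N=\mu^{-1}(0)$.
\end{theorem}

\begin{proof}
The action is locally free along $N$. Let $K\le G$ be a maximal compact subgroup, with moment map $\mu_K=\mu|_{\mathfrak k}$. Let $x$ lie on a principal $K$-orbit of $N$; such points are dense.

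The finite group $K_x$ acts trivially on $T_xN/\mathfrak kx$, which is a coisotropic subspace of $(\mathfrak kx)^\omega/\mathfrak kx$. A linear symplectic map fixing a coisotropic subspace pointwise is unipotent, so $K_x$ acts trivially on all of $(\mathfrak kx)^\omega/\mathfrak kx$. By the slice theorem, a neighborhood of $Kx$ in $\mu_K^{-1}(0)$ is therefore fibered by $K$-orbits over a symplectic manifold. Choose a Lagrangian torus in this base which passes through $[x]$, and whose tangent space there meets $\mathfrak gx/\mathfrak kx$ trivially. Its preimage is a compact Lagrangian submanifold $C\subset\mu_K^{-1}(0)$ with $T_xC\cap\mathfrak gx=\mathfrak kx$.

By the Cartan--Iwasawa--Malcev theorem, $G/K$ is diffeomorphic to some $\R^d$. So $G\to G/K$ has a smooth section $\xi\mapsto\gamma(\xi)$ with $\gamma(0)=1$. Write $\Gamma=\gamma(t\xi)$, and let $F_{\xi,t}=\langle\mu,(\partial_t\Gamma)\Gamma^{-1}\rangle$, so that $\Phi_\xi^t(z)=\Gamma z$. Equivariance and the identity $\partial_\xi((\partial_t\Gamma)\Gamma^{-1})=\operatorname{Ad}_\Gamma\partial_t(\Gamma^{-1}\partial_\xi\Gamma)$ give
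\[ h(\xi,z)=\langle\mu(z),\gamma^{-1}d\gamma\rangle=\langle\mu(\Phi_\xi(z)),(d\gamma)\gamma^{-1}\rangle. \]
In particular $h(\cdot,x)=0$. The vectors $v_i$ of Lemma \ref{well} span a complement to $\mathfrak kx$ in the isotropic space $\mathfrak gx$. So that lemma provides $C'$ and a well.

Give $G$ a right-invariant metric, and let $g_0$ be the quotient metric on $G/K$, which is complete. For $z\in C$, the covector $\dot\gamma\mapsto\langle\mu(z),\gamma^{-1}\dot\gamma\rangle$ on $T_\gamma G$ annihilates the tangent space of $\gamma K$ and has norm $|\mu(\gamma z)|$. It descends to $h(\xi,z)$, so $|h(\xi,z)|_{g_0}=|\mu(\Phi_\xi(z))|$.

Consequently every $(T^{-2}g_0,1)$-critical pair has $|\mu(\Phi_\xi(z))|\le1/T$. For large $T$, this keeps $\Phi_\xi(z)$ out of any given compact subset of $M\setminus N$.
\end{proof}

If the constraints commute only to second order, trajectories that start far from $N$ need not conserve them, even approximately. We exclude such trajectories with a penalty whose zero set shrinks as the multiplier grows.

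\begin{theorem}\label{commuting}
In the situation of Theorem \ref{sing}, every $x\in N$ at which $df$ has rank $k$ is anchored.
\end{theorem}

\begin{proof}
Choose a precompact open neighborhood $U$ of $N$, with $\bar U\subset O$, and numbers $\rho\in(0,1)$ and $A>0$, such that $|f|\ge\rho$ on $\partial U$ and the matrix $(\{f_i,f_j\})$ has operator norm at most $A|f|^2$ on $U$. Extend $f|_{\bar U}$ to a compactly supported map on $M$. Let $\eta=\min\{\rho/4,1/(80A)\}$ and $\ep=(\eta/10)^2$. Put
\[ \langle\xi\rangle=\sqrt{1+|\xi|^2},\qquad r=\frac{\langle\xi\rangle|f|}{\eta}. \]
Define $P_\xi=\chi(r)$ on $U$ and $P_\xi=1$ elsewhere, and consider the family
\[ F_{\xi,\zeta}=\xi\cdot f+\zeta P_\xi+\tfrac12\zeta^2,\qquad(\xi,\zeta)\in\R^k\times\R. \]

Near $x$ the set $N$ is a coisotropic submanifold, and the $X_{f_i}(x)$ form a basis of $T_xN^\omega$. So the family $\xi\cdot f$ satisfies the hypotheses of Lemma \ref{well}, with $C$ any Lagrangian torus through $x$ such that $T_xC\cap T_xN^\omega=0$. By that lemma and Remark \ref{penalty}, we obtain a well, with $C'$ in any prescribed neighborhood of $x$.

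Take $g_0$ to be Euclidean, and consider the trajectory of a $(g_T,\ep)$-critical pair. On $U$ the Hamiltonian is a function of $f$, whose gradient has norm at most $\langle\xi\rangle(1+2|\zeta|/\eta)\le2\langle\xi\rangle$. Hence, while the trajectory is in $U$ and $r\le4$,
\[ \left|\frac{df}{dt}\right|\le2A\langle\xi\rangle|f|^2=2A\eta r|f|\le\frac{|f|}{10}. \]
By (\ref{small}) we have $\int_0^1P_\xi\,dt<1$, so at some time the trajectory is in $U$ with $r<2$. Since $r\geq 4$ on $\partial U$, Gronwall's inequality shows that it stays in $U$, with $r<3$, for all $t\in[0,1]$. It also shows that $|f-f_*|\le0.11|f_*|$ throughout, where $f_*$ is the value of $f$ at the endpoint. Now
\[ h_\xi=\int_0^1f\,dt+\frac\zeta\eta\,\frac{\xi}{\langle\xi\rangle}\int_0^1\chi'(r)|f|\,dt. \]
The first term has norm at least $0.89|f_*|$, and the second at most $0.23|f_*|$. Thus $|f_*|\le2|h_\xi|\le2\ep/T$. For large $T$, the endpoint therefore misses any given compact subset of $M\setminus N$.
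\end{proof}

To pass from foliations to functions we need some facts about the first-order neighborhood of a compact coisotropic submanifold $N$. Write $E=TN^\omega$, and give it a metric. The map $n\mapsto\omega(n,\cdot)|_E$ identifies the normal bundle with $E^*$. Fix a tubular neighborhood inducing this identification, and regard points near $N$ as small covectors $w\in E^*$.

For a section $V$ of $E$, let $\ell_V$ be the function $w\mapsto w(V)$, extended to $M$ using a fixed cutoff which equals $1$ near $N$. The flow of $V$ preserves each leaf, so it acts on $E^*$ by the inverse transpose of its derivative. For a function $Q$ on $E^*$, write $\dot Q$ for the derivative of $Q$ along this linear flow.

\begin{lemma}\label{linear}
Let $V,V'$ be sections of $E$.
\begin{itemize}
\item[(i)] $X_{\ell_V}=V$ along $N$, and $\{\ell_V,\ell_{V'}\}=\ell_{[V,V']}+O(|w|^2)$.
\item[(ii)] If $Q$ is a fiberwise quadratic form on $E^*$, then $\{\ell_V,Q\}=\dot Q+O(|w|^3)$.
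\item[(iii)] Let $F_{\xi,t}=\ell_{V_{\xi,t}}$ be a family, let $\psi_\xi=\Phi_\xi|_N$, and put $Y_i=(\partial_{\xi_i}\psi_\xi)\circ\psi_\xi^{-1}$. Then $h_i(\xi,z)=w(Y_i)+O(|w|^2)$, where $w=\Phi_\xi(z)$, locally uniformly in $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Along $N$ we have $d\ell_V=\omega(\cdot,V)$, which is the first assertion. It follows that any function which vanishes on $N$, and has Hamiltonian vector field $Y$ there, equals $\ell_Y+O(|w|^2)$. Applying this to $\{\ell_V,\ell_{V'}\}$ completes (i). Applying it to the Hamiltonian in (\ref{variation}) gives (iii).

The derivative of $\ell_{V'}$ along the linear flow is exactly $\ell_{[V,V']}$. Locally $Q$ is a sum of products of two such functions, so (ii) follows from (i).
\end{proof}

\begin{cor}\label{abelian}
Under hypothesis (i) of Theorem \ref{main}, every point of $N$ is anchored.
\end{cor}

\begin{proof}
Let $V_1,\ldots,V_k$ be the commuting frame of $E$ that generates the action. By Lemma \ref{linear}(i), Theorem \ref{commuting} applies to $f_i=\ell_{V_i}$ near $N$.
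\end{proof}

\section{Negatively curved leaves}\label{curved}

It remains to prove the following.

\begin{theorem}\label{negative}
Under hypothesis (ii) of Theorem \ref{main}, every point $x\in N$ is anchored.
\end{theorem}

Our family will move points near $x$ by the leafwise exponential map. Far from $x$ this need not be a diffeomorphism of $N$, so we store the direction of the geodesic in the torus factor.

\subsection{The geodesic flow}

Embed $E$ isometrically in a trivial bundle $N\times\R^m$, and put
\[ \hat M=M\times\T^{2m},\qquad\hat N=N\times D'. \]
Then $\hat N$ is coisotropic, with points $(q,a)$ and characteristic bundle $\hat E=E\oplus\R^m$. We apply Lemma \ref{linear} to $\hat N$, using a product tubular neighborhood. A point $w\in\hat E^*$ of this neighborhood lies in $M\times D'$ exactly when $w$ annihilates $\R^m$.

Let $Z\subset\hat N$ be the unit sphere bundle of $E$, and let $\nu\to Z$ be its fiberwise normal bundle in $N\times\R^m$. The map $(q,a,y)\mapsto(q,a+y)$ identifies $\{|y|<1/2\}\subset\nu$ with a neighborhood of $Z$ in $\hat N$. Lift the leafwise geodesic vector field on $Z$ to $\nu$ by a metric connection, and subtract the radial field $y\partial_y$. This gives a section of $\hat E$ near $Z$. Let $V$ be a global section of $\hat E$ which agrees with it where $|y|\le1/4$.

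The next lemma is a version of the classical quadratic Lyapunov function for geodesic flows; compare \cite{Le}.

\begin{lemma}\label{lyapunov}
There are $c>0$ and a smooth fiberwise quadratic form $Q$ on $\hat E^*$ such that:
\begin{itemize}
\item[(i)] $Q(w)=0$ whenever $w$ annihilates $\R^m$.
\item[(ii)] $\dot Q(w)\ge c|w|^2-w(V)^2$ over a neighborhood of $Z$.
\item[(iii)] Over $(q,a)\in Z$ we have $Q(w)\ge-c^{-1}|w|\,|\pi|$, where $\pi$ is the restriction of $w$ to the tangent space at $a$ of the unit sphere of $E_q$.
\end{itemize}
\end{lemma}

\begin{proof}
At $(q,a)\in Z$ there is a splitting $\hat E=\R V\oplus a^\perp\oplus a^\perp\oplus\nu$, where $a^\perp\subset E_q$. The two middle summands record the value $J$ and the derivative $J'$ of a normal Jacobi field. The last two summands together form $\R^m$. Write $w=(w(V),p,\pi,\alpha)$ accordingly.

The linearized flow of $V$ preserves $V$, contracts $\nu$ at unit rate, and acts on the middle summands by the Jacobi equation $J''=-\mathcal RJ$. By hypothesis and compactness, $\mathcal R$ is uniformly negative definite. The dual equations are
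\[ p'=\mathcal R\pi,\qquad\pi'=-p,\qquad\alpha'=\alpha. \]
So over $Z$ the form $Q=|\alpha|^2-\langle p,\pi\rangle$ satisfies
\[ \dot Q+w(V)^2=2|\alpha|^2+|p|^2-\langle\mathcal R\pi,\pi\rangle+w(V)^2, \]
which is positive definite. It clearly satisfies (i) and (iii) there.

The quadratic forms obeying (i) make up a vector bundle over $\hat N$, so $Q$ extends to a section of that bundle. As $V$ is tangent to $Z$, the extension does not affect $\dot Q$ over $Z$. Hence (ii) holds near $Z$ by continuity.
\end{proof}

\subsection{The family}

Choose sections $e_1,\ldots,e_k$ of $E$ which are orthonormal on a neighborhood $O$ of $x$ in $N$. For $\xi\in\R^k$ put $\xi_q=\sum\xi_ie_i(q)$. Fix $r_0\in(0,1/2)$ such that $q\mapsto\exp_q(\xi_q)$ is a diffeomorphism of $N$ whenever $|\xi|\le2r_0$. Choose smooth functions $\rho,\lambda,\Theta$ of $r\ge0$ such that:
\begin{itemize}
\item $0\le\rho\le\min\{r,2r_0\}$, with $\rho=r$ for $r\le r_0$ and $\rho=0$ for $r\ge1$;
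\item $\lambda=0$ near $0$, and $\lambda=1$ for $r\ge r_0$;
\item $\Theta\ge\max\{1,r\}$, with $\Theta=1$ near $0$ and $\Theta=r$ for $r\ge2$.
\end{itemize}

Write $\xi=rv$ with $|v|=1$, and let $c_q(s)=\exp_q(sv_q)$. The maps
\[ (q,a)\mapsto\big(c_q(t\rho),\,a+t\lambda\,\dot c_q(\rho)\big),\qquad0\le t\le1, \]
form an isotopy of $\hat N$ which preserves every leaf. It depends smoothly on $\xi$, also at $\xi=0$. Let $V_{\xi,t}$ be its generating vector field.

For small $\eta>0$, let $P=\chi(|w|/\eta)$, extended by $1$ to $\hat M$. Our family $F_{\xi,\zeta}$ is the concatenation, after reparametrizing time, of two stages:
\[ \mbox{first}\quad\ell_{V_{\xi,t}},\qquad\mbox{then}\quad(r-\rho)\ell_V+\zeta\Theta P+\tfrac12\zeta^2. \]
Its covector $h$ is the sum of the integrals (\ref{hdef}) for the two stages.

For $q\in O$ and $r\ge r_0$, the first stage takes $(q,0)$ to $(c_q(\rho),\dot c_q(\rho))\in Z$, and the second continues along the same geodesic for time $r-\rho$. For $r\le r_0$ the second stage fixes $\hat N$ pointwise. So in all cases
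\begin{equation}\label{exp}
\Phi_{\xi,0}(q,0)\in\{\exp_q(\xi_q)\}\times D'\qquad(q\in O).
\end{equation}

For small $\xi$ and near $(x,0)$, the family $F_{\xi,0}$ is pulled back from $M$, and satisfies the hypotheses of Lemma \ref{well} with $v_i=e_i(x)$. Let $C$ be a Lagrangian torus through $x$ with $T_xC\cap E_x=0$, contained in the part of the tubular neighborhood that lies over $O$. By Lemma \ref{well} and Remark \ref{penalty}, $F$ has a well at $(x,0)$ for $(C\times D,C'\times D')$, with $C'$ in any prescribed neighborhood of $x$.

Finally, let $g_0$ be a complete metric on $\R^k$ which equals the cylindrical metric $dr^2+dv^2$ for $r\ge2$, and put $\ep=\eta^6$.

\subsection{The estimate}

From now on, $A$ and the constants implicit in $O(\cdot)$ may change from line to line. They never depend on $\eta$, $T$, $\xi$, $\zeta$ or $z$.

\begin{prop}\label{estimate}
If $\eta$ is sufficiently small, the following holds for all $T>0$. Let $((\xi,\zeta),z)$ be a $(g_T,\ep)$-critical pair whose endpoint $w_*=\Phi_{\xi,\zeta}(z)$ lies in $M\times D'$. Then $w_*$ lies in the tubular neighborhood of $\hat N$, and $|w_*|\le A|h_\xi|_{g_0}$.
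\end{prop}

\begin{proof}
Parametrize the second stage of the trajectory as an orbit $w(s)$, $0\le s\le\Theta$, of
\[ G=\frac{r-\rho}{\Theta}\,\ell_V+\zeta P. \]
By (\ref{small}), $|\zeta|\le\eta^3$ and $\int_0^\Theta P(w(s))\,ds\le2\eta^3$. Since $P$ vanishes where $|w|\le\eta$, on the tubular neighborhood we have
\begin{equation}\label{cubic}
|\zeta P|\le|w|^3,\qquad|X_{\zeta P}|\le A|w|^2.
\end{equation}
Thus the penalty is no larger than the error terms of Lemma \ref{linear}. In particular, as $X_{\ell_V}$ is tangent to $\hat N$,
\begin{equation}\label{speed}
\left|\frac{d}{ds}|w|^2\right|\le A|w|^2.
\end{equation}

If the orbit had a point outside $\{|w|<3\eta\}$, then by (\ref{speed}) and $\Theta\ge1$ we would have $P=1$ on an interval of length at least $1/A$. For small $\eta$ this contradicts the integral bound. Hence
\[ \mathfrak m:=\max_s|w(s)|<3\eta. \]

The fields $V_{\xi,t}$ range over a compact set, because they are independent of $r$ for $r\ge1$. So $|w|$ changes by a bounded factor during the first stage. In particular $z\in C\times D$ lies in the tubular neighborhood, over a point $(q,0)$ with $q\in O$. Write $\mathfrak h=|h_\xi|_{g_0}$.

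\emph{Case 1: $r\le2$.} Here the total time is bounded, so $|w|$ is comparable to $\mathfrak m$ along the whole trajectory. By (\ref{cubic}), replacing $\zeta$ by $0$ changes the trajectory from $z$, and also $h_\xi$, by $O(\mathfrak m^2)$. The base point of $w_*$ is within $O(\mathfrak m)$ of $\Phi_{\xi,0}(q,0)$.

Apply Lemma \ref{linear}(iii). Since $w_*$ annihilates $\R^m$, only the $E$-components of the fields $Y_i$ contribute. By (\ref{exp}), at $\Phi_{\xi,0}(q,0)$ these components are the vectors $d(\exp_q)_{\xi_q}e_i(q)$. The leaves have negative curvature, so $d(\exp_q)$ is an isomorphism which does not decrease lengths. Therefore $\mathfrak h\ge\mathfrak m/A-A\mathfrak m^2$, and $\mathfrak m\le A\mathfrak h$ for small $\eta$.

\emph{Case 2: $r\ge2$.} Now $\Theta=r$ and $G=\ell_V+\zeta P$. The first stage depends only on $v$, and acts on $\hat N$ by $(q,a)\mapsto(q,a+v_q)$. The second depends only on $r$ and $\zeta$.

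The radial component of $h_\xi$ is thus the conserved value of $G$. By (\ref{cubic}),
\begin{equation}\label{radial}
|w(V)|\le\mathfrak h+|w|^3\quad\mbox{along the orbit.}
\end{equation}
The base point of $w(0)$ is within $O(\mathfrak m)$ of $(q,v_q)\in Z$. By Lemma \ref{linear}(iii) for the first stage, the angular component of $h_\xi$ is, up to $O(\mathfrak m^2)$, the restriction of $w(0)$ to the tangent space of the unit sphere at $v_q$. Lemma \ref{lyapunov}(iii) and (i) therefore give
\begin{equation}\label{ends}
Q(w(0))\ge-A(\mathfrak m\mathfrak h+\mathfrak m^3),\qquad Q(w(r))=0.
\end{equation}

The base point of $w(s)$ moves with velocity $V+O(\eta)$. So its normal coordinate $y$ starts at size $O(\eta)$ and satisfies $\frac d{ds}|y|^2\le-2|y|^2+A\eta$. Hence $|y|^2\le A\eta$ for all $s$, and for small $\eta$ Lemma \ref{lyapunov}(ii) applies along the whole orbit. Combining it with Lemma \ref{linear}(ii), (\ref{cubic}) and (\ref{radial}), we obtain, again for small $\eta$,
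\begin{equation}\label{increase}
\frac{d}{ds}Q(w(s))\ge c|w|^2-w(V)^2-A|w|^3\ge\frac c2|w|^2-2\mathfrak h^2.
\end{equation}

Since $|Q|\le A|w|^2$, there is a constant $A_1$ such that $Q(w(s))$ is strictly increasing whenever $|Q|>A_1\mathfrak h^2$. It follows that $Q$ never exceeds $A_1\mathfrak h^2$, since otherwise it could not return to $0$ at $s=r$. It also follows that $Q$ never falls below $\min\{Q(w(0)),-A_1\mathfrak h^2\}$. So by (\ref{ends}),
\[ |Q(w(s))|\le A(\mathfrak h^2+\mathfrak m\mathfrak h+\mathfrak m^3)\qquad(0\le s\le r). \]
Integrate (\ref{increase}) over a unit interval containing a point where $|w|=\mathfrak m$. On this interval $|w|\ge\mathfrak m/A$ by (\ref{speed}), so
\[ \mathfrak m^2\le A(\mathfrak h^2+\mathfrak m\mathfrak h+\mathfrak m^3). \]
As $\mathfrak m<3\eta$, for small $\eta$ this gives $\mathfrak m\le A\mathfrak h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
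Fix $\eta$ as in Proposition \ref{estimate}. By that proposition and (\ref{small}), any endpoint in $M\times D'$ of a $(g_T,\ep)$-critical pair satisfies $|w_*|\le A\ep/T$. Given a compact $Y\subset M\setminus N$, no such endpoint lies in $Y\times D'$ once $T$ is large. So $x$ is anchored.
\end{proof}

\begin{remark}\label{flat}
Strict negativity of the curvature supplies the term $-\langle\mathcal R\pi,\pi\rangle$ in Lemma \ref{lyapunov}. Without it, the cubic error in (\ref{increase}) cannot be absorbed. In case (i) of Theorem \ref{main} the leaves are flat, but a global parallel frame makes it unnecessary to record the direction of the geodesic, so the variable $\pi$ never appears.
\end{remark}

\end{document}
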